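\documentclass{amsart}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\red}{sp}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tube}[1]{\,]#1[\,}

\begin{document}

\title[Fundamental groups of rigid spaces with projective reduction]{Graph coverings of curves and fundamental groups of rigid spaces in the projective reduction case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal connected proper rigid space over $\mathbb{C}_p$ having a formal model with projective special fibre. We prove that its \'etale fundamental group is generated by finitely many elements together with one higher ramification subgroup for each component of the special fibre. These subgroups are pro-$p$ and may be taken arbitrarily small, and no normal closure is involved. The proof rests on a lifting theorem: a fixed nodal curve in the special fibre lifts modulo every power of $p$ after a finite \'etale covering, although $X$ need not contain any proper curve.
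\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
This article concerns the size of the fundamental group of a proper $p$-adic space which is not algebraic. In Faltings' approach to $p$-adic Hodge theory \cite{fa}, \'etale cohomology is assembled from the Galois cohomology of the geometric fundamental groups of small affines. In the semi-stable case Lodh \cite{lodh} computes this cohomology, with coefficients in Fontaine rings, in terms of log-crystalline cohomology. The local groups are far from finitely generated. Nevertheless Scholze \cite{sch} deduced from almost purity that a smooth proper rigid space $X$ over $\mathbb{C}_p$ has finite cohomology modulo $p$. One expects the non-abelian counterpart, that $\pi_1(X)$ is finitely generated. The question is recorded by Achinger, H\"ubner, Lara and Stix \cite{ahls}, who learned it from Zavyalov. They prove that the \emph{tame} quotient is finitely generated, for every quasi-compact quasi-separated $X$, and they identify wild ramification along the special fibre as the obstacle to going further.

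For a projective variety one restricts to a curve and applies Riemann's existence theorem. We work with spaces having \emph{projective reduction}, i.e.\ a formal model with projective special fibre. This is Li's analogue of the K\"ahler condition \cite{li}. Such a space may contain no proper curve, and may even violate Hodge symmetry \cite{pet}. Our main result is that $\pi_1(X)$ is then finitely generated over arbitrarily deep ramification subgroups at finitely many points. The covers may be arbitrarily wild and the model arbitrarily singular.

We do not prove that $\pi_1(X)$ itself is finitely generated. For spaces with projective reduction, what remains is to show that some of these small pro-$p$ groups lie in a finitely generated subgroup (Corollary \ref{quotients}).

Several ideas are borrowed. Ramification is measured by the splitting of covers over small balls, as in Abbes--Saito \cite{as}. Obstructions are killed by attaching further curves at nodes, as in Graber--Harris--Starr \cite{ghs}. The finite covering in Lemma \ref{kill} is built as in the proofs of Leighton's theorem on graphs (\cite{lei}, \cite{woo}). Covers of curves are produced by patching (see \cite{harb}), and generators by a counting argument which goes back to Gasch\"utz \cite{gas}.

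\subsection*{Overview}
\subsubsection*{\S 1:} Let $C$ be a complete algebraically closed non-archimedean field with residue field $\bar{\mathbb{F}}_p$, for instance $\mathbb{C}_p$. Its characteristic may be $0$ or $p$. Let $\fX$ be a formal model of $X$ with reduced special fibre $\fX_k$, and let $\xi_1,\dots,\xi_r\in X$ be the points above the generic points of $\fX_k$. For $0<|\varpi|<1$ we define
\[ I_j(\varpi)\subset\pi_1(X) \]
to be the image of the fundamental group of the ball of radius $|\varpi|$ around a geometric point above $\xi_j$. These are pro-$p$ groups, contained in the inertia group at $\xi_j$, and they shrink to $1$ as $\varpi\to0$.

\subsubsection*{\S 2:} We take a reducible complete intersection curve $Z\subset\fX_k$. In general it does not lift to $\fX$. We show that for every $\varpi'$ some finite covering of $Z$, obtained from a covering of graphs, lifts modulo $\varpi'$ (Theorem \ref{lift}). This gives proper curves over $C$ which map to $X$ up to an arbitrarily small error. Their genus is large, but it is linear in the number of copies of $Z$ from which they are made.

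\subsubsection*{\S 3:} We prove a Lefschetz theorem for tubes around curves, and an extension theorem for sections of covers. Together they show that each single copy distinguishes the covers which we wish to count.

\subsubsection*{\S 4:} Covers which agree on the $I_j(\varpi)$ can be cut and pasted along the nodes, independently on each copy. We compare the number of covers so obtained with the genus and deduce the following (Theorems \ref{count} and \ref{generate}).

\begin{thm}\label{intromain}
Let $X$ be a normal connected proper rigid space over $C$ with projective reduction, and let $0<|\varpi|<1$.
\begin{enumerate}[(i)]
\item There is an integer $c$ such that, for every finite group $H$, at most $|H|^c$ homomorphisms $\pi_1(X)\to H$ have given restrictions to $I_1(\varpi),\dots,I_r(\varpi)$.
\item The group $\pi_1(X)$ is generated by $I_1(\varpi),\dots,I_r(\varpi)$ and finitely many further elements.
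\end{enumerate}
\end{thm}
The constant $c$ is explicit and depends only on $\fX$ modulo $\varpi^2$. The passage from (i) to (ii) uses a theorem of Pyber which depends on the classification of finite simple groups.

\subsection*{Remarks on notation}
\begin{itemize}
\item $O$ is the valuation ring of $C$, $\fm$ its maximal ideal, and $k=O/\fm=\bar{\mathbb{F}}_p$. The letters $\varpi,\varpi'$ denote non-zero elements of $\fm$.
\item Formal schemes are flat, separated and topologically of finite presentation. We write $\fX/\varpi$ for the reduction modulo $\varpi$, $\fX_k$ for the special fibre, and $X$ for the generic fibre, viewed as a Berkovich space. The reduction map is $\red:X\to\fX_k$, and $\tube{V}=\red^{-1}(V)$. For an $O$-algebra $A$ we put $\bar A=A/\fm A$.
\item A \emph{cover} of an analytic space is a finite \'etale morphism to it. A \emph{covering} of graphs is meant in the topological sense, and is non-empty.
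\item Homomorphisms of profinite groups are continuous, and \emph{generated} means topologically generated.
\end{itemize}

\section{Ramification subgroups}
In this section we collect the facts on formal models which we use, and define the groups $I_j(\varpi)$.

\subsection{Reminder on formal models}
\subsubsection{}\label{bounded}
Let $\fT$ be a formal scheme over the valuation ring of a complete field. If its special fibre is reduced, then $\cO_{\fT}$ is the sheaf of power-bounded functions on $T$ (\cite[6.4.3]{bgr}, \cite[\S1]{blr}). In particular, the open and closed subsets of $T$ correspond to those of the special fibre.

\subsubsection{}\label{model}
Let $\fX$ be a formal $O$-scheme with $X$ reduced, and let $Y\to X$ be a cover. By the theorem of Grauert and Remmert \cite[6.4]{bgr}, the power-bounded functions on $Y$ define a model $\fY$ which is finite over $\fX$ and has reduced special fibre. We always give $Y$ this model. A generic point of $\fY_k$ has a unique preimage $y\in Y$ \cite[2.4.4]{ber1}. By compactness, every neighbourhood of $y$ contains $\tube{V}$ for some open neighbourhood $V$ of $\red(y)$.

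Taking $Y=X$, we see that a reduced space with projective reduction has a model whose special fibre is both projective and reduced.

\subsubsection{}\label{germs}
Let $T$ be a compact analytic space, and let $T_0$ be either a closed analytic subspace of $T$ or a fibre of a morphism from $T$. A section over $T_0$ of a cover of $T$ extends to a neighbourhood of $T_0$ \cite[\S4.3]{ber2}.

\subsubsection{}\label{rft}
Let $\fT\to\fS$ be a flat morphism of formal schemes such that the fibres of $T\to S$ are geometrically reduced, of the same pure dimension. By the reduced fibre theorem \cite[Thm.~2.1]{blr} there is a surjective morphism $\fS'\to\fS$, \'etale on generic fibres, such that $T\times_SS'$ has a model which is flat over $\fS'$ with geometrically reduced fibres.

\subsubsection{}\label{finite}
Since $k=\bar{\mathbb{F}}_p$, the ring $O/\varpi$ is the filtered union of its finite subrings, and these are local. So flat $O/\varpi$-schemes of finite presentation, and morphisms between them, descend to flat schemes over a finite local subring \cite[8.8.2, 11.2.6]{ega}.

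\subsection{Small balls}
\subsubsection{}
From now on $X$ is normal, connected and proper of dimension $d$, and $\fX$ is a model such that $\fX_k$ is reduced and projective. If $d\leq1$, then $X$ is algebraic and $\pi_1(X)$ is finitely generated. So we assume $d\geq2$.

Let $\Omega_\varpi\subset X\times X$ be the set of pairs of points which are congruent modulo $\varpi$. It is a compact analytic domain, and the intersection of all the $\Omega_\varpi$ is the diagonal. If $C'$ is a complete extension of $C$ and $x\in X(C')$, we write $B(x,\varpi)\subset X_{C'}$ for the fibre of $\Omega_\varpi$ at $x$. When $x$ reduces to a smooth point of $\fX_k$, this is a closed polydisc of radius $|\varpi|$.

Let $\xi_1,\dots,\xi_r\in X$ be the preimages of the generic points of $\fX_k$. Choose geometric points $\bar\xi_j$ above them, and arbitrary paths from the $\bar\xi_j$ to a base point. Define
\[ I_j(\varpi):=\mathrm{Im}\left(\pi_1(B(\bar\xi_j,\varpi),\bar\xi_j)\to\pi_1(X)\right). \]

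\begin{lemma}\label{balls}
\begin{enumerate}[(i)]
\item $I_j(\varpi)$ lies in the image of the inertia group of the completed residue field $\mathcal{H}(\xi_j)$. In particular it is a pro-$p$ group.
\item Let $E$ be a torsor on $X$ under a finite group. For all sufficiently small $\varpi$, the two pullbacks of $E$ to $\Omega_\varpi$ are isomorphic. In particular $\bigcap_\varpi I_j(\varpi)=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i): Let $Y$ be a cover, let $\bar y$ be a point above $\bar\xi_j$ fixed by inertia, and let $y\in Y$ be its image. The residue field extension of $\mathcal{H}(y)/\mathcal{H}(\xi_j)$ is separable. It is the extension of function fields defined by $\fY_k\to\fX_k$ at $\red(y)$. Both special fibres are reduced, so $\fY\to\fX$ is \'etale at $\red(y)$. Hence $Y$ has a section over $B(\bar\xi_j,\varpi)$ through $\bar y$, i.e.\ $I_j(\varpi)$ fixes $\bar y$. This proves the inclusion. The inertia group is pro-$p$ because the value group of $\mathcal{H}(\xi_j)$ is $|C^\times|$, which is divisible.

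(ii): The two pullbacks agree on the diagonal, hence on a neighbourhood of it (\ref{germs}), hence on some $\Omega_\varpi$. Then $E$ is trivial on $B(\bar\xi_j,\varpi)$.
\end{proof}

\subsubsection{}
Let $q:Y\to X$ be a cover. We call a point $y\in Y$ \emph{$\varpi$-small} if, for some $j$, it is the image of a point above $\bar\xi_j$ which is fixed by $I_j(\varpi)$. Morphisms of covers preserve $\varpi$-small points. We call an open subset $V\subset\fY_k$ \emph{$\varpi$-split} if there is a morphism
\[ \tau:\left\lbrace (y,x)\in\tube{V}\times X:\ (q(y),x)\in\Omega_\varpi\right\rbrace \to Y \]
such that $q(\tau(y,x))=x$ and $\tau(y,q(y))=y$.

\begin{lemma}\label{spread}
If $y$ is $\varpi$-small, then the generic point $\red(y)$ of $\fY_k$ has a $\varpi$-split open neighbourhood.
\end{lemma}
\begin{proof}
Consider the projection $Y\times_X\Omega_\varpi\to Y$, and the pullback of the cover $Y$ along $(y',x)\mapsto x$. The fibre at $y$ is a polydisc over $\mathcal{H}(y)$, and the cover has a tautological rational point above its centre. The connected component of this point is geometrically connected, so it has degree one by hypothesis. This is a section $\tau$ over the fibre. By (\ref{germs}) and compactness it extends over the preimage of a neighbourhood of $y$. The condition $\tau(y',q(y'))=y'$ is open and holds at $y$. We conclude by (\ref{model}).
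\end{proof}

\section{Lifting graph coverings of curves}
In this section we construct the curves which replace hyperplane sections. We fix $\varpi$ for the rest of the article.

\subsection{Graph coverings}
\subsubsection{}\label{constants}
The scheme $\fX/\varpi^2$ is projective. Indeed, by (\ref{finite}) it comes from a proper scheme over a finite local ring, whose closed fibre we may assume to carry an ample line bundle. The successive obstructions to lifting a line bundle are additive and killed by $p$, so some power of it lifts. Fix an embedding
\[ \fX/\varpi^2\subset\mathbb{P}^N_{O/\varpi^2}. \]
Let $\delta$ be the degree of $\fX_k$. By Bertini's theorem \cite{jou}, $d-1$ general linear forms are a regular sequence on $\fX_k$ and cut out a reduced curve, which is smooth wherever $\fX_k$ is. Let $g$ be the dimension of $H^1(\cO)$ for a general such curve. Fix $M\geq2$ such that $H^1(\cO(M-1))=0$ for a general such curve.

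\subsubsection{}\label{config}
A \emph{configuration} is a family of linear forms
\[ s_0,\qquad s_{i,\alpha}\quad(1\leq i\leq d-1,\ 1\leq\alpha\leq M) \]
with coefficients in $O$. For $v\in\{1,\dots,M\}^{d-1}$ let $Z_v\subset\fX_k$ be defined by $s_{1,v_1},\dots,s_{d-1,v_{d-1}}$. Let $U\subset\fX_k$ be a smooth dense open subset. We say that the configuration is \emph{general with respect to $U$} if:
\begin{enumerate}[(a)]
\item every $Z_v$ has the properties of the general curve listed in (\ref{constants});
\item any $d$ of the forms cut $\fX_k$ transversally in $\delta$ points of $U$, and no $d+1$ of them have a common zero on $\fX_k$.
\end{enumerate}
This holds whenever the reduction of the configuration lies in a certain dense open subset of the affine space of coefficients.

Assume this, and let $\cZ\subset\fX/\varpi^2$ be defined by the $d-1$ forms $\prod_\alpha s_{i,\alpha}$. They are a regular sequence on $\fX_k$, so $\cZ$ is flat over $O/\varpi^2$, with normal bundle $\cO(M)^{\oplus(d-1)}$. Its special fibre is the reduced curve $Z=\bigcup_vZ_v$.

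Let $\Theta$ be the graph whose vertices are the $v$, two vertices being joined when they differ in exactly one coordinate. Distinct curves $Z_v$ and $Z_{v'}$ meet only if $e=\{v,v'\}$ is an edge. In that case $Z_e:=Z_v\cap Z_{v'}$ is a hyperplane section of each of them, and consists of $\delta$ ordinary double points of $Z$. We reserve the word \emph{node} for these points. Every irreducible component of $Z_v$ contains a node, and $s_0$ vanishes at no node.

\subsubsection{}
Let $\Theta'\to\Theta$ be a covering. For each vertex $w$ of $\Theta'$ above $v$ take a copy $Z_w$ of $Z_v$, and glue these along copies of the $Z_e$ according to the edges of $\Theta'$. We obtain a curve $Z_{\Theta'}$ and a morphism $Z_{\Theta'}\to Z$ which is a trivial covering locally for the Zariski topology of $Z$. It therefore extends uniquely to every nilpotent thickening of $Z$. In particular we have $\cZ_{\Theta'}\to\cZ$.

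\begin{lemma}\label{kill}
Suppose that the $Z_v\subset\mathbb{P}^N$ are defined over a subfield $k_0\subset k$, and regard $Z_{\Theta'}$ as a $k_0$-scheme. Let $J$ be a $k_0$-vector space and $\mathcal{P}$ a torsor on $Z_{\Theta'}$ under $\cO(M)\otimes_{k_0}J$.
\begin{enumerate}[(i)]
\item If $k_0$, $J$ and $\Theta'$ are finite, then $\mathcal{P}$ becomes trivial on $Z_{\Theta''}$ for some finite covering $\Theta''\to\Theta'$.
\item If $\Theta'$ is a tree, then $\mathcal{P}$ is trivial.
\end{enumerate}
\end{lemma}
\begin{proof}
For a vertex $w$ and an edge $e$ of $\Theta'$, let $P_w$ and $P_e$ be the sets of sections of $\mathcal{P}$ over $Z_w$ and $Z_e$. A section of $\mathcal{P}$ is a family of elements of the $P_w$ whose images in the $P_e$ agree. For $e$ incident to $w$ we have the exact sequence
\[ 0\to\cO_{Z_w}(M-1)\to\cO_{Z_w}(M)\to\cO_{Z_e}(M)\to0, \]
and $H^1(Z_w,\cO(M-1))=0$. Hence $P_w$ is non-empty and $P_w\to P_e$ is a surjective map of affine spaces. Assertion (ii) follows by choosing sections successively, moving away from a root.

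(i): Here the $P_w$ are finite sets, and the fibres of each map $P_w\to P_e$ all have the same size. Let $D$ be a common multiple of the $|P_w|$. For each $w$ choose a set $S_w$ with $D$ elements and a map $S_w\to P_w$ with fibres of equal size. For an edge $e=\{w,w'\}$, all fibres of $S_w\to P_e$ and of $S_{w'}\to P_e$ have $D/|P_e|$ elements. So we can choose a bijection $S_w\cong S_{w'}$ over $P_e$. The sets $S_w$ and these bijections define a covering $\Theta''\to\Theta'$ of degree $D$. The maps $S_w\to P_w$ define a section of $\mathcal{P}$ over $Z_{\Theta''}$.
\end{proof}

\subsection{The lifting theorem}
\subsubsection{}
Let $\varpi'\in\varpi^2O$. By a \emph{lift of $\cZ_{\Theta'}$ modulo $\varpi'$} we mean a flat $O/\varpi'$-scheme, locally of finite presentation, with a morphism to $\fX/\varpi'$ whose reduction modulo $\varpi^2$ is $\cZ_{\Theta'}\to\fX/\varpi^2$.

\begin{thm}\label{lift}
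\begin{enumerate}[(i)]
\item For every $\varpi'\in\varpi^2O$ there is a finite covering $\Theta'\to\Theta$ such that $\cZ_{\Theta'}$ has a lift modulo $\varpi'$.
\item If $\tilde\Theta$ is the universal covering of $\Theta$, then $\cZ_{\tilde\Theta}$ has compatible lifts modulo all $\varpi'$.
\end{enumerate}
\end{thm}
\begin{proof}
The morphism $Z_{\Theta'}\to\fX_k$ is locally a regular immersion. So a lift is locally a closed subscheme, obtained by lifting a regular sequence, and every lift of the sequence defines a flat subscheme. Lifts have no non-trivial automorphisms. As for Hilbert schemes \cite[\S6, \S9]{hart}, the local extensions of a given lift across a square-zero ideal $J$ of the base form a torsor under the tensor product of $J$ with the normal bundle.

(i): By (\ref{finite}) there is a finite local subring $R\subset O/\varpi'$, with image $R_0$ in $O/\varpi^2$, such that $\fX/\varpi'$ comes from a flat $R$-scheme, while the embedding and the configuration modulo $\varpi^2$ are defined over $R_0$. Then $\cZ$ is defined over $R_0$. Let $k_0$ be the residue field of $R$. Factor $R\to R_0$ into finitely many surjections whose kernels $J$ are $k_0$-vector spaces. Suppose that we have a lift of a finite graph covering over one of the intermediate rings. Its extensions to the next ring form a torsor under $\cO(M)\otimes J^{\oplus(d-1)}$, and the formation of this torsor commutes with further graph coverings. By Lemma \ref{kill} (i) it has a section after a finite covering. After finitely many steps we reach $R$, and we extend scalars to $O/\varpi'$.

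(ii): The extensions of a lift modulo $\varpi^{2n}$ to one modulo $\varpi^{2n+2}$ form a torsor under the normal bundle of $\cZ_{\tilde\Theta}$. The powers of the maximal ideal of $R_0$ define a finite filtration of this sheaf, with graded pieces of the form $\cO(M)\otimes_{k_0}J$. So its $H^1$ vanishes by Lemma \ref{kill} (ii).
\end{proof}

Part (ii) gives an analytic curve, not quasi-compact, with an actual morphism to $X$. We will only need part (i), in the following form.

\begin{cor}\label{curve}
For every $\varpi'\in\varpi^2O$ there are a finite covering $\Theta'\to\Theta$, a proper formal curve $\fW$ with $\fW/\varpi^2=\cZ_{\Theta'}$, an open covering $\fW=\fW_1\cup\fW_2$ with $\fW_1=\{s_0\neq0\}$, and morphisms
\[ f_1:\fW_1\to\fX,\qquad f_2:\fW_2\to\fX \]
which lift $\cZ_{\Theta'}\to\fX/\varpi^2$ and agree modulo $\varpi'$ on $\fW_1\cap\fW_2$.
\end{cor}
\begin{proof}
Take a lift modulo $\varpi'$ as in Theorem \ref{lift} (i). The open subset $\{s_0\neq0\}$ of $Z_{\Theta'}$ is affine. Its complement is a finite set of smooth points, so it lies in a smooth affine open subset. On these two affines all further obstructions vanish, and we get $f_1$ and $f_2$. Over their intersection we have two smooth affine formal schemes and an isomorphism between them modulo $\varpi'$. It lifts to an isomorphism, along which we glue.
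\end{proof}

\section{Covers of tubes}
For a configuration and a vertex $v$, let $Z_v^\circ\subset Z_v$ be the complement of the nodes and of the zeros of $s_0$. In this section we study covers of the tube
\[ T_v:=\left\lbrace x\in\tube{Z_v^\circ}:\ s_{i,v_i}(x)\equiv0\bmod\varpi\ \text{ for }1\leq i\leq d-1\right\rbrace , \]
which is a compact analytic domain of $X$.

\subsection{Connectedness}
\begin{prop}\label{lefschetz}
Given finitely many connected covers $Y\to X$ and a smooth dense open $U\subset\fX_k$, there is a configuration, general with respect to $U$, such that $Y\times_XT_v$ is connected for all these $Y$ and all $v$.
\end{prop}
\begin{proof}
\underline{Step 1:} Let $\fS$ be the formal affine space of all configurations. Fix $Y$ and $v$. Consider the open subset of $\fY\times\fS$ where the universal forms other than the $s_{i,v_i}$ are invertible. Choose local lifts $\tilde s_i$ of the $s_{i,v_i}$, and adjoin variables $t_i$ subject to $\tilde s_i=\varpi t_i$. These local constructions glue to a formal scheme $\fT$. It is smooth over $\fY$, since the $i$th equation can be solved for one coefficient of $s_{i,v_i}$. Its special fibre is a bundle of affine spaces over the incidence scheme $\mathcal{D}\subset\fY_k\times\fS_k$, whose fibres over $\fS_k$ are the preimages of the $Z_v^\circ$. The fibre of $T\to S$ at a $C$-point is the corresponding $Y\times_XT_v$. Replacing $\fS$ by a dense open subset, we may assume that all its $O$-points are general with respect to $U$ and that $\mathcal{D}$ is flat over $\fS_k$. Then $\fT$ is flat over $\fS$.

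\underline{Step 2:} Let $\eta$ be the generic point of $\fS_k$ and $D=\mathcal{D}_\eta$. We claim that $D\times_\eta D$ is connected and reduced.

By Bertini's irreducibility theorem \cite[Thm.~6.10]{jou}, each irreducible component of $\fY_k$ contributes a geometrically irreducible curve to $D$. If two components meet in dimension $d-1$, then the generic linear space meets their intersection, at points where the remaining generic forms do not vanish. So $D$ is geometrically connected by Lemma \ref{codimone}, and $D\times_\eta D$ is connected.

The scheme $\mathcal{D}$ is open in a vector bundle over $\fY_k$. Hence $D$ is a reduced curve, and $D\times_\eta D$ is Cohen--Macaulay of pure dimension $2$. The pairs of points having the same image in $\mathbb{P}^N$ form a subset of dimension $1$. Two distinct points of $\mathbb{P}^N$ impose independent conditions on linear forms. So away from this subset $D\times_\eta D$ is a localization of a vector bundle over an open subset of $\fY_k\times\fY_k$, and is reduced. Being Cohen--Macaulay, it is reduced everywhere.

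\underline{Step 3:} Let $K$ be the completed residue field of the unique point of $S$ above $\eta$. The product $\fT_{O_K}\times_{O_K}\fT_{O_K}$ is flat over $O_K$, and by Step 2 its special fibre is reduced and connected. So $T_K\times_KT_K$ is connected (\ref{bounded}), which means that $T_K$ is geometrically connected.

\underline{Step 4:} Now let $\fT$ be the product over $\fS$ of these families for all $Y$ and $v$. Again $T_K$ is geometrically connected. Choose $\fS'\to\fS$ and a model $\fT'$ of $T\times_SS'$ as in (\ref{rft}). Let $\eta'$ be a generic point of $\fS'_k$ above $\eta$. It is the reduction of a point of $S'$, at which the fibre of $T'$ is a base change of $T_K$. Hence $\fT'_{\eta'}$ is geometrically connected. By constructibility \cite[9.7.7]{ega} the fibre of $\fT'_k$ at some closed point of $\fS'_k$ is connected, and it is reduced. Lift this point to an $O$-point of $\fS'$. By (\ref{bounded}) the corresponding fibre of $T$ is connected, hence so is each of its factors.
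\end{proof}

\subsection{Extension of sections}
\subsubsection{}
Fix a configuration which is general with respect to $U$. Let $\fW^\circ\subset\fX$ be a locally closed formal subscheme with special fibre $Z_v^\circ$, defined modulo $\varpi$ by the $s_{i,v_i}$. Then $W^\circ\subset T_v$.

\begin{prop}\label{extend}
Let $Y\to X$ be a cover and $V\subset\fY_k$ a $\varpi$-split open subset. Let $\sigma:W^\circ\to Y$ be a section which maps $W^\circ\cap\tube{U}$ into $\tube{V}$. Then $\sigma$ extends to a section of $Y$ over $T_v$.
\end{prop}
\begin{proof}
\underline{Step 0:} On a small affine open $\Spf(A_0)\subset\fX$ we have $\fW^\circ=\Spf(A_W)$ with $A_W=A_0/(u_1,\dots,u_{d-1})$, where the $u_i$ are a regular sequence modulo $\fm$. The corresponding part of $T_v$ has the model
\[ A=A_0\langle t_1,\dots,t_{d-1}\rangle/(u_i-\varpi t_i). \]
Let $J=(t_1,\dots,t_{d-1})\subset A$. Then $\bar A=\bar A_W[t_1,\dots,t_{d-1}]$ and $A/J=A_W$, and the rings $A$ and $A/J^n$ are flat over $O$. Since $\bar A$ is reduced, every connected component of the generic fibre of $\Spf(A)$ meets $W^\circ$ (\ref{bounded}). So an extension of $\sigma$ is unique, and it suffices to construct it on these charts. The set $Z_v^\circ-U$ is finite. Choose $h\in A_0$ which vanishes at those of its points which lie in the chart, and is not a zero divisor in $\bar A_W$.

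\underline{Step 1:} We extend $\sigma$ over $A'=A\langle1/h\rangle$. Put $A'_W=A_W\langle1/h\rangle$, a smooth formal $O$-algebra. Since $u_i\in\varpi A$, the map $A_0\to A'/\varpi$ induces a map $A'_W\to A'/\varpi$. Together with the identity of $A'_W=A'/J$ it defines a map $A'_W\to A'/\varpi J$, which lifts to $A'_W\to A'$ by smoothness. On generic fibres this is a retraction $\varrho$ onto $W^\circ$ such that $(\varrho(x),x)\in\Omega_\varpi$. With $\tau$ as in the definition of $\varpi$-split,
\[ \Sigma(x):=\tau(\sigma(\varrho(x)),x) \]
is a section of $Y$ extending $\sigma$.

\underline{Step 2:} Let $B$ be the affinoid algebra of $Y$ over the generic fibre of $\Spf(A_0)$. We regard $\Sigma$ as a homomorphism $B\to A'[1/\varpi]$, and must show that its image lies in $A[1/\varpi]$. As $Y$ is \'etale, $\sigma$ lifts uniquely to $B\to(A/J^n)[1/\varpi]$ for every $n$. By the same uniqueness, this lift induces $\Sigma$ modulo $J^n$.

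Let $Q=A'/A$. Take $b\in B$, scaled so that $\Sigma(b)\in A'$, and let $\beta\in Q$ be the class of $\Sigma(b)$. We have just seen that $\beta$ is a torsion element of $Q/J^nQ$. This module is torsion-free by Lemma \ref{cokernel} applied to $A/J^n$. Suppose that $\beta\neq0$. By the same lemma applied to $A$, we have $\beta=\lambda\beta'$ with $\lambda\in O$ and $\beta'\notin\fm Q$. Then $\beta'\in J^nQ$ for all $n$. But
\[ Q/\fm Q=\left(\bar A_W[1/h]/\bar A_W\right)[t_1,\dots,t_{d-1}] \]
is $J$-adically separated, a contradiction. So $\beta=0$.
\end{proof}

\section{The fundamental group}
We keep the integers $g,\delta,M$ of (\ref{constants}) and put
\[ c:=2g+2(d-1)(M-1)\delta. \]

\subsection{Counting covers}
\begin{thm}\label{count}
Let $H$ be a finite group. Let $(\rho_a)_{a\in\mathcal{A}}$ be distinct homomorphisms $\pi_1(X)\to H$ which have the same restriction to $I_j(\varpi)$ for each $j$. Then $|\mathcal{A}|\leq|H|^c$.
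\end{thm}
\begin{proof}
We may assume that $\mathcal{A}$ is finite and non-empty.

\underline{Step 1:} We choose the configuration and the curve. Let $E_a$ be the pointed $H$-torsor defined by $\rho_a$. For $a\neq b$ let $Y_{ab}$ be the connected component of the base point in the cover $\Isom(E_a,E_b)$. It corresponds to the subgroup on which $\rho_a=\rho_b$, so its degree is greater than one. Let $Y_0$ be the pointed connected cover corresponding to the subgroup on which all the $\rho_a$ agree. It maps to every $Y_{ab}$, and on it all the $E_a$ are identified with each other, compatibly. By hypothesis $Y_0$ has a $\varpi$-small point above each $\xi_j$.

Let $U\subset\fX_k$ be a smooth dense open subset. For $Y=Y_0$ or $Y=Y_{ab}$, consider the irreducible components of $\fY_k$ whose generic point is the reduction of a $\varpi$-small point. Let $V(Y)$ be the part of their union which lies over $U$. By Lemma \ref{spread} we can shrink $U$ so that each $V(Y)$ is $\varpi$-split, and is open and closed in the preimage of $U$. Note that $V(Y_0)$ maps onto $U$, and into each $V(Y_{ab})$.

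Choose a configuration as in Proposition \ref{lefschetz}, for $U$ and the covers $Y_{ab}$. Choose $\varpi'\in\varpi^2O$ such that the two pullbacks of each $E_a$ to $\Omega_{\varpi'}$ are isomorphic (Lemma \ref{balls}). Let $\Theta'$, $\fW$, $f_1$, $f_2$ be as in Corollary \ref{curve}. Since $(f_1,f_2)$ maps $W_1\cap W_2$ into $\Omega_{\varpi'}$, we can glue $f_1^\ast E_a$ and $f_2^\ast E_a$ to an $H$-torsor $F_a$ on $W$. We fix one such gluing for each $a$.

\underline{Step 2:} We cut $W$ into pieces indexed by the vertices of $\Theta'$. For $w$ above $v$, let $W_w$ be the set of points of $\tube{Z_w}\subset W$ at which the $s_{i,v_i}$ vanish modulo $\varpi$. Away from the nodes this condition is automatic. Let $z\in Z_w\cap Z_{w'}$ be a node. It lies in $\fW_1$. On a small neighbourhood $\Spf(A)$ of $f_1(z)$, lifts of the $d$ forms vanishing there are \'etale coordinates $x,y,u_2,\dots,u_{d-1}$. We name them so that $Z_w=\{y=u_i=0\}$ and $Z_{w'}=\{x=u_i=0\}$. Near $z$ the curve $\fW$ is given by equations
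\[ xy=\varpi^2h,\qquad u_i=\varpi^2h_i\qquad(h,h_i\in A), \]
and there $W_w=\{|y|\leq|\varpi|\}$ and $W_{w'}=\{|x|\leq|\varpi|\}$. So the $W_w$ are compact analytic domains which cover $W$. There are no triple intersections, and $W_w\cap W_{w'}$ is the disjoint union, over the nodes $z\in Z_w\cap Z_{w'}$, of the domains
\[ N_z=\{|x|\leq|\varpi|,\ |y|\leq|\varpi|\}\subset W_1. \]
The domain $W_w$ has a model $\fW_w$, equal to $\fW$ away from the nodes and given near $z$ by
\[ A\langle y'\rangle/(y-\varpi y',\ xy'-\varpi h,\ u_i-\varpi^2h_i). \]
Modulo $\fm$ these equations become the regular sequence $y,xy',u_i$. So $\fW_w$ is flat, and its special fibre is the reduced curve obtained from $Z_w$ by attaching an affine line $\{x=0\}$ at each node. The domain $N_z$ reduces into this line and contains the tube of $\{x=0,\ y'\neq0\}$. In particular we can choose a point $x_z\in N_z(C)$.

\underline{Step 3:} We paste. The map $f_1$ sends $N_z$ into the polydisc $B_z=B(f_1(x_z),\varpi)$. Choose a $C$-point $y_z\in\tube{V(Y_0)}$ above $f_1(x_z)$. As $V(Y_0)$ is $\varpi$-split, there is a section
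\[ \theta_z=\tau(y_z,\cdot):B_z\to Y_0 \]
through $y_z$. It identifies all the $F_a$ with each other over $N_z$. Choose a point in their common fibre at $x_z$.

Let $\chi$ be any map from the set of vertices of $\Theta'$ to $\mathcal{A}$. Glue the torsors $F_{\chi(w)}|_{W_w}$ along the $N_z$ by means of the $\theta_z$. We get an $H$-torsor $F_\chi$ on $W$, with a marked point above each $x_z$.

\underline{Step 4:} We claim that different maps $\chi$ give non-isomorphic marked torsors. Suppose that $F_\chi\cong F_{\chi'}$ as marked torsors, and that $a=\chi(w)$ differs from $b=\chi'(w)$ for some $w$ above $v$. On $W_w\cap W_1$ the isomorphism is a lift
\[ \sigma:W_w\cap W_1\to\Isom(E_a,E_b) \]
of $f_1$. Because it respects the marked points, $\sigma(x_z)$ is the image of $y_z$ for every node $z\in Z_w$. So $\sigma(x_z)\in\tube{V(Y_{ab})}$.

By (\ref{bounded}), $\sigma$ extends to a morphism of the models. On special fibres it sends the line attached at $z$ into the finite fibre over $f_1(z)$, hence to the single point $\red(\sigma(x_z))$. So it sends every node of $Z_w$ into $V(Y_{ab})$. Each irreducible component of $Z_w$ contains a node. It follows that $\sigma$ takes its values in $Y_{ab}$. Since $V(Y_{ab})$ is open and closed over $U$, it also follows that the points reducing into $U$ are sent into $\tube{V(Y_{ab})}$.

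Now $f_1$ identifies the open subset of $\fW_1$ lying over $Z_v^\circ$ and contained in $Z_w$ with a formal subscheme $\fW^\circ\subset\fX$ as in Proposition \ref{extend}. By that proposition $Y_{ab}$ has a section over $T_v$. But $Y_{ab}\times_XT_v$ is connected and of degree greater than one over $T_v$. This contradiction proves the claim.

\underline{Step 5:} We count. Let $n$ be the number of vertices of $\Theta'$. The number of nodes of $Z_{\Theta'}$ is $\nu=n(d-1)(M-1)\delta/2$. The space $W$ is a reduced proper curve, hence algebraic, and by semi-continuity
\[ \dim H^1(W,\cO)\leq\dim H^1(Z_{\Theta'},\cO)\leq ng+\nu. \]
The fundamental group of a connected reduced proper curve over an algebraically closed field is generated by $2\dim H^1(\cO)$ elements. This is Grothendieck's theorem for smooth curves, and follows in general by descent from the normalization \cite[IX \S5, X 2.6]{sga}. So $W$ carries at most $|H|^{2(ng+\nu)}$ torsors, and at most $|H|^{2ng+3\nu}$ marked ones. By Step 4,
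\[ |\mathcal{A}|^n\leq|H|^{2ng+3\nu}\leq|H|^{cn}. \]
Taking $n$th roots completes the proof.
\end{proof}

\subsection{Generators}
\subsubsection{}
Let $b$ be the absolute constant of (\ref{pyber}) and put $m=\max(c+1,b+3)$.

\begin{thm}\label{generate}
The group $\pi_1(X)$ is generated by $I_1(\varpi),\dots,I_r(\varpi)$ and $m$ further elements.
\end{thm}
\begin{proof}
Let $G$ be a finite quotient of $\pi_1(X)$, and let $P\subset G$ be generated by the images of the $I_j(\varpi)$. By Theorem \ref{count} and Lemma \ref{groups}, the $m$-tuples in $\pi_1(X)$ whose images generate $G$ together with $P$ form a non-empty closed set. These sets decrease as $G$ grows, so by compactness they have a common element.
\end{proof}

\begin{cor}\label{quotients}
A quotient $G$ of $\pi_1(X)$ is finitely generated if and only if, for some $\varpi$, the images of the $I_j(\varpi)$ lie in a finitely generated closed subgroup of $G$. In particular $G$ is finitely generated if all its closed pro-$p$ subgroups are.
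\end{cor}
\begin{proof}
This follows from Theorem \ref{generate} and Lemma \ref{balls} (i).
\end{proof}

\begin{cor}
Let $\ell$ be any prime and $L$ an $\mathbb{F}_\ell$-local system on $X$. The kernel of
\[ H^1(X,L)\to\bigoplus_{j=1}^rH^1(I_j(\varpi),L) \]
has dimension at most $(m+r)\operatorname{rank}(L)$. If $\ell\neq p$, this kernel is all of $H^1(X,L)$.
\end{cor}
\begin{proof}
A cocycle which is a coboundary on each $I_j(\varpi)$ is determined by $r$ elements of the stalk of $L$ and by its values on the $m$ further generators. The last assertion holds because the $I_j(\varpi)$ are pro-$p$.
\end{proof}

\subsubsection{Remarks.}
\begin{enumerate}[(a)]
\item Since $k=\varinjlim O/\varpi$, any projective embedding of $\fX_k$ lifts modulo $\varpi^2$ when $|\varpi|$ is close enough to $1$. So the number of generators of $\pi_1(X)$ over the full inertia groups at $\xi_1,\dots,\xi_r$ is bounded in terms of the projective variety $\fX_k$ alone.
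\item If $X$ is not algebraic, our constant $c$ grows as $\varpi\to0$, because higher powers of the polarization are needed in (\ref{constants}). By Lemma \ref{balls} (ii), Theorem \ref{intromain} (i) holds with a constant independent of $\varpi$ if and only if $\pi_1(X)$ is finitely generated.
\end{enumerate}

\section{Appendix: results from algebra}
\subsection{Complements on formal models}
\begin{lemma}\label{codimone}
Let $\fY$ be a formal $O$-scheme with reduced special fibre, such that $Y$ is normal and connected of dimension $d$. If $F\subset\fY_k$ is closed of dimension at most $d-2$, then $\fY_k-F$ is connected.
\end{lemma}
\begin{proof}
This is a form of Hartogs' theorem. It suffices to extend every idempotent $e$ on $\fY-F$ to $\fY$. An extension is unique, so for this we may assume that $\fY=\Spf(B)$. By Noether normalization there is a finite injective map $R=O\langle T_1,\dots,T_d\rangle\to B$. The image of $F$ in $\mathbb{A}^d_k$ lies in the common zeros of the reductions of two elements $h_1,h_2\in R$, where these reductions are non-zero and coprime. Then $R$ is the ring of functions on the open subset $\{h_1\neq0\}\cup\{h_2\neq0\}$ of $\Spf(R)$, as one checks modulo each power of $\varpi$. Being normal and equidimensional, $B[1/\varpi]$ is a reflexive $R[1/\varpi]$-module, hence the kernel of a map of finite free modules. So $B[1/\varpi]$ is the ring of functions on the tube of the preimage of this open subset. Thus $e$ defines an idempotent of $B[1/\varpi]$, which lies in $B$ by (\ref{bounded}). It agrees with $e$ on a dense open subset, hence on $\fY-F$.
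\end{proof}

\begin{lemma}\label{cokernel}
Let $\Spf(A)$ be an affine formal $O$-scheme, and let $h\in A$ be a non-zero divisor in $\bar A$. Then $A\to A\langle1/h\rangle$ is injective and its cokernel $Q$ is torsion-free. Every non-zero element of $Q$ has the form $\lambda\beta$ with $\lambda\in O$ and $\beta\notin\fm Q$.
\end{lemma}
\begin{proof}
Let $\mu\in\fm$ be non-zero. By (\ref{finite}), $A/\mu$ and $h$ come from a flat algebra $A_R$ over a finite local ring $R$. By the local criterion of flatness, $h$ is a non-zero divisor in $A_R$ and the $A_R/h^n$ are flat over $R$. So $A_R[1/h]/A_R$ is flat, hence free, over $R$. It follows that $A/\mu\to(A/\mu)[1/h]$ is injective and that $Q/\mu Q$ is free over $O/\mu$. Passing to the limit, we see that $A\to A\langle1/h\rangle$ is injective and that $Q=\varprojlim Q/\mu Q$ is torsion-free. A non-zero element of $Q$ is non-zero modulo some $\mu$. Write it in a basis of $Q/\mu Q$, and take for $\lambda$ a lift of a coordinate of largest absolute value.
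\end{proof}

\subsection{Generating a finite group over a subgroup}
\subsubsection{}\label{pyber}
We use the following theorem of Pyber (see \cite[Thm.~1.3]{lub}): there is an integer $b$ such that every finite group has at most $n^b$ maximal subgroups of index $n$ with trivial core.

\begin{lemma}\label{groups}
Let $G$ be a finite group, $P\subset G$ a subgroup and $c\geq0$ an integer. Suppose that, for every finite group $H$, at most $|H|^c$ homomorphisms $G\to H$ have a given restriction to $P$. Then $G$ is generated by $P$ and $m=\max(c+1,b+3)$ elements.
\end{lemma}
\begin{proof}
We argue by induction on $|G|$. The hypothesis passes to quotients. So if $A$ is a minimal normal subgroup, there are $g_1,\dots,g_m$ which generate $G$ together with $P$ and $A$. For $(a_i)\in A^m$ let
\[ K=\langle P,g_1a_1,\dots,g_ma_m\rangle. \]
Then $KA=G$. We bound the proportion of tuples for which $K\neq G$, i.e.\ for which $K\cap A\neq A$.

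First suppose that $K\cap A=1$. Let $\mathcal{E}$ be the set of endomorphisms of $G$ which are the identity on $P$ and induce the identity on $G/A$. The composite $G\to G/A\cong K\subset G$ belongs to $\mathcal{E}$, and it determines the tuple. On the other hand, $\mathcal{E}^n$ is a set of homomorphisms from $G$ to the $n$-fold fibre product of $G$ over $G/A$, all with the same restriction to $P$. So $|\mathcal{E}|^n\leq(|G/A|\,|A|^n)^c$ for all $n$, whence $|\mathcal{E}|\leq|A|^c$. The proportion of these tuples is therefore at most $|A|^{c-m}\leq1/2$.

Now suppose that $1\neq K\cap A\neq A$. Then $K\cap A$ is not normal in $G$. Hence $A$ is not abelian, and the image of $K$ in $L=G/C_G(A)$ is a proper subgroup. The group $A$ embeds in $L$ as a minimal normal subgroup with trivial centralizer. Let $L'$ be a maximal subgroup of $L$ containing the image of $K$. Since $L'A=L$, the core of $L'$ meets $A$ trivially, so it centralizes $A$ and is trivial. For a given $L'$ with $L'A=L$, the proportion of tuples for which all the $g_ia_i$ map into $L'$ is $[L:L']^{-m}$. By Pyber's theorem the proportion of tuples in this second case is at most
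\[ \sum_{n\geq2}n^{b-m}\leq\sum_{n\geq2}n^{-3}<\frac12. \]
So $K=G$ for some tuple.
\end{proof}

\end{document}
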